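\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\nov}{\mathrm{Nov}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Conformal cotangent bundles and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chantraine and Murphy that, in a conformal symplectic cotangent bundle, a Hamiltonian image of the zero section which is transverse to the zero section meets it in at least as many points as the rank of the Novikov homology of the Lee form. We make the Lee form exact on large finite covers, at the cost of a bounded number of new intersection points, and apply the classical theorem for ordinary cotangent bundles. The argument works over any field and needs no orientation.
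\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{conformal symplectic manifold} carries a closed $1$-form $\eta$, called the Lee form, and a non-degenerate $2$-form $\omega$ with $d\omega=\eta\wedge\omega$, where the pairs $(\eta,\omega)$ and $(\eta+du,e^u\omega)$ are identified.\footnote{Many authors say \emph{locally conformally symplectic}.} These structures go back to Lee \cite{Lee} and Vaisman \cite{Vaisman}. The basic example is the conformal cotangent bundle $T^*_\beta Q$ of a manifold $Q$ with a closed $1$-form $\beta$. Its Lee form is the pullback of $\beta$, and $\omega=d\lambda-\beta\wedge\lambda$ with $\lambda=p\cdot dq$.

When $\beta=0$ and $Q$ is closed, Laudenbach and Sikorav \cite{LS} proved that a transverse Hamiltonian image of the zero section $Q_0$ meets $Q_0$ in at least as many points as the sum of the Betti numbers of $Q$. For general $\beta$ this fails: the Hamiltonian $H=1$ carries $Q_0$ to the graph of $\beta$, and $\beta$ may have no zeros. Chantraine and Murphy \cite{CM} found that the statement survives if ordinary homology is replaced by Novikov homology. Our purpose is to give a simpler proof of their theorem.

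\begin{thm}\label{thm:main}
Let $Q$ be a closed manifold, $\beta$ a closed $1$-form on $Q$, and $\F$ a field. If $\phi$ is a Hamiltonian diffeomorphism of $T^*_\beta Q$ and $\phi(Q_0)$ is transverse to $Q_0$, then
$$\#\big(\phi(Q_0)\cap Q_0\big)\ \geq\ \rk H^\nov_*(Q,[\beta];\F).$$
\end{thm}

This is \cite[Theorem 1.1]{CM}, where the closedness of $Q$ is implicit. There one must take $\F=\Z_2$ if $Q$ is not orientable, and we do not need this restriction. As in \cite{CM}, a local statement in any conformal symplectic manifold follows.

\begin{coro}\label{cor:local}
A closed Lagrangian $L$ in a conformal symplectic manifold $(M,\eta,\omega)$ has a neighborhood $U$ with the following property. If a Hamiltonian isotopy $\phi_t$ keeps $L$ inside $U$ and $\phi_1(L)$ is transverse to $L$, then $\#(\phi_1(L)\cap L)\geq\rk H^\nov_*(L,[\eta]|_L;\F)$ for every field $\F$.
\end{coro}

The two earlier proofs known to us start by lifting $\phi(Q_0)$ to a Legendrian in $J^1Q$. Chekanov's theorem \cite{Chekanov} provides a generating family $F$, and the task is to count the zeros of $dF-F\beta$. Chantraine and Murphy apply Morse--Novikov theory to $d\log|F|-\beta$ on two regions with boundary, and assemble the results by exact sequences and Poincar\'e duality. Currier \cite{Currier} uses Morse theory for cobordisms between manifolds with boundary, on growing unions of fundamental domains in the cover on which $\beta$ is exact. He also obtains a bound in each degree, which we do not address. For further developments see \cite{CS,BCS}.

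We work instead with the Hamiltonian itself. After a small change of $\beta$, its periods are rational and define $N$-fold cyclic covers $Q_N\to Q$. We lift the Hamiltonian to $T^*Q_N$ and switch it off above one thin wall in $Q_N$. The flow then does not see the Lee form on the wall, so we may alter the Lee form there to make it exact. The number of intersection points created is independent of $N$. Writing $b(Q_N)$ for the sum of the Betti numbers, we get
$$N\cdot\rk H^\nov_*(Q,[\beta];\F)\ \leq\ b(Q_N)\ \leq\ N\cdot\#\big(\phi(Q_0)\cap Q_0\big)+C,$$
where the first inequality is linear algebra and the second comes from \cite{LS}. It remains to divide by $N$. The only symplectic result quoted in the proof is thus the theorem of \cite{LS} on ordinary cotangent bundles, which is weaker than the theorem of Chekanov used in both earlier proofs. Beyond it we need no generating families, no contact geometry and no Morse--Novikov theory.

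Counting on large covers is an old idea. Farber \cite{FarberVN} proves Novikov type inequalities by turning a closed $1$-form into a function on a finite cover and counting the extra critical points, a method he credits to Eliashberg and Gromov \cite{EG}; see also \cite{Pajitnov}. Currier's asymptotic count is of the same kind and is the closest predecessor of our argument. What we add is the wall construction for conformal Hamiltonian flows, Proposition \ref{prop:wall}.

Section \ref{sec:defs} records the Hamiltonian equations and treats exact Lee forms. Section \ref{sec:novikov} recalls Novikov homology and proves the first inequality above. Section \ref{sec:rigidity} proves the second and deduces Theorem \ref{thm:main} and Corollary \ref{cor:local}.

\section{Main definitions}\label{sec:defs}

We fix a field $\F$ and write $b(M)=\sum_i\dim H_i(M;\F)$. The zero section of $T^*M$ is $M_0$, and the graph of a $1$-form $\alpha$ is $\gr(\alpha)$. Forms and functions keep their names when pulled back to a cotangent bundle or to a cover.

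\subsection{Hamiltonian flows.}
Let $\beta$ be a closed $1$-form on a manifold $M$ and put $d_\beta=d-\beta\wedge{}$, so that $T^*_\beta M$ carries the form $\omega=d_\beta\lambda$. A function $H\colon[0,1]\times T^*M\to\R$ defines a time-dependent vector field by $X_H\ip\omega=-d_\beta H$. Its flow is a \emph{Hamiltonian isotopy}, and the time-$1$ map is a \emph{Hamiltonian diffeomorphism}. In canonical coordinates
$$(\dot q,\dot p)\ip\omega=\dot p\cdot dq-\dot q\cdot dp-\beta(\dot q)\,p\cdot dq+(p\cdot\dot q)\,\beta,$$
so the flow is given by
\begin{equation}\label{eq:ham}
\dot q=\dd_pH,\qquad \dot p=-\dd_qH+\beta(\dd_pH)\,p+(H-p\cdot\dd_pH)\,\beta .
\end{equation}
In particular $X_H$ vanishes on any open set where $H=0$, whatever $\beta$ is there.

\subsection{Exact Lee forms.}
We will use the following classical result.

\begin{thm}[Laudenbach--Sikorav \cite{LS}, see also \cite{Sikorav}]\label{thm:LS}
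Let $M$ be a closed manifold and $\psi$ a Hamiltonian diffeomorphism of the symplectic manifold $(T^*M,d\lambda)$. If $\psi(M_0)$ is transverse to $M_0$, then $\#(\psi(M_0)\cap M_0)\geq b(M)$.
\end{thm}

The bound obtained in these references is the stable Morse number of $M$, which is at least $b(M)$ for every field, whether or not $M$ is orientable. A change of coordinates puts the theorem in the form we need.

\begin{coro}\label{cor:exact}
Let $M$ be closed, let $\beta=du$ be exact, and let $g\in C^\infty(M)$. If $\phi$ is a Hamiltonian diffeomorphism of $T^*_\beta M$ and $\phi(M_0)$ is transverse to $\gr(d_\beta g)$, then they meet in at least $b(M)$ points.
\end{coro}

\begin{proof}
Let $H$ generate $\phi$. Put $\Psi(q,p)=(q,e^{-u(q)}p)$ and $K=(e^{-u}H)\circ\Psi^{-1}$. Then $\Psi^*d\lambda=e^{-u}d_\beta\lambda$ and $\Psi^*dK=e^{-u}d_\beta H$, so $\Psi$ conjugates the flow of $H$ to the ordinary Hamiltonian flow of $K$. It preserves $M_0$ and sends $\gr(d_\beta g)$ to $\gr(d(e^{-u}g))$. Compose $\Psi\phi\Psi^{-1}$ with the fiberwise translation by $-d(e^{-u}g)$, which is Hamiltonian, and apply Theorem \ref{thm:LS}.
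\end{proof}

\section{Overview of Novikov homology}\label{sec:novikov}

From now on $Q$ is closed and, without loss of generality, connected. Let $\Gamma\subset\R$ be the image of $[\beta]\colon\pi_1Q\to\R$. It is a free abelian group of finite rank. Triangulate $Q$, say with $m$ simplices in all, and let $C_*$ be the simplicial chain complex over $\F$ of the cover with deck group $\Gamma$. This is a free $\F[\Gamma]$-module of rank $m$, and its differential is an $m\times m$ matrix $D$ over the commutative ring $\F[\Gamma]$.

The Novikov field $\Lambda\supset\F[\Gamma]$ consists of the series $\sum_{\gamma\in\Gamma}a_\gamma t^\gamma$ over $\F$ having finitely many non-zero terms with $\gamma$ above any given bound. The \emph{Novikov homology} $H^\nov_*(Q,[\beta];\F)$ is the homology of $C_*\otimes_{\F[\Gamma]}\Lambda$. Its \emph{rank} is its total dimension over $\Lambda$, that is, the sum of the Novikov Betti numbers; see \cite[Chapter 1]{Farber}. Hence
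\begin{equation}\label{eq:rank}
\rk H^\nov_*(Q,[\beta];\F)=m-2s,
\end{equation}
where $s$ is the size of the largest non-zero minor of $D$. The next lemma is standard.

\begin{lem}\label{lem:algebra}
Let $N$ be a positive integer which is invertible in $\F$, and let $Q'\to Q$ be the $N$-fold cover, possibly disconnected, defined by a homomorphism $\pi_1Q\to\Gamma\to\Z/N\Z$. Then $b(Q')\geq N\cdot\rk H^\nov_*(Q,[\beta];\F)$.
\end{lem}

\begin{proof}
Extending $\F$ changes neither side, so assume that it is algebraically closed. Then the algebra $\F[\Z/N\Z]=\F[x]/(x^N-1)$ is a product of $N$ copies of $\F$. The chain complex $C_*\otimes_{\F[\Gamma]}\F[\Z/N\Z]$ of $Q'$ is therefore a direct sum of $N$ complexes of dimension $m$. In each of them the differential is the image of $D$ under a ring homomorphism $\F[\Gamma]\to\F$. Minors which vanish still vanish after applying a homomorphism, so this differential has rank at most $s$. Thus each summand has homology of dimension at least $m-2s$, and we conclude by \eqref{eq:rank}.
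\end{proof}

\section{Rigidity of Lagrangian intersections}\label{sec:rigidity}

Suppose first that $\beta=df$ for a smooth map $f\colon Q\to\R/c\Z$, with $c>0$. Set
$$\wh Q=\{(q,\theta)\in Q\times\R\ :\ f(q)=\theta \bmod c\},\qquad Q_N=\wh Q/Nc\Z,$$
where $Nc\Z$ acts by translating $\theta$. These are covers of $Q$, possibly disconnected, and $Q_N$ has degree $N$. On both of them $\beta=d\theta$. The coordinate $\theta$ is a proper function on $\wh Q$, and takes values in $\R/Nc\Z$ on $Q_N$.

\begin{prop}\label{prop:wall}
In this situation, let $L\subset T^*_\beta Q$ be the image of $Q_0$ under the time-$1$ map of a compactly supported Hamiltonian $H$. Suppose that $L$ meets $Q_0$ transversely, in $k$ points. Then there is a constant $C$ such that $b(Q_N)\leq Nk+C$ for all large $N$.
\end{prop}

\begin{proof}
After adding a constant to $f$, we may assume that $0$ is a regular value. Choose $\e>0$ so that $d\theta$ has no zeros on the \emph{wall} $W=\{|\theta|\leq\e\}\subset\wh Q$, and choose $r>\max|\beta(\dd_pH)|$.

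\smallskip
\emph{Step 1: switching off the Hamiltonian.}
If $\chi$ is a smooth function on $\wh Q$ or $Q_N$ with values in $[0,1]$, then by \eqref{eq:ham}
\begin{equation}\label{eq:speed}
|\dot\theta|=|\chi\,\beta(\dd_pH)|<r\quad\text{along the flow of }\chi H.
\end{equation}
Since $H$ has bounded support in the fibers, this flow exists for $t\in[0,1]$. Following trajectories backwards, we also see that the part of the time-$1$ image of the zero section lying above a point $q$ is determined by the restriction of $\chi$ to $\{|\theta-\theta(q)|<r\}$.

Now fix $\chi\colon\wh Q\to[0,1]$ equal to $0$ near $W$ and to $1$ on $\{|\theta|\geq2\e\}$. Let $L'\subset T^*_\beta\wh Q$ be the image of the zero section under the time-$1$ map of $\chi H$. It projects properly to $\wh Q$. Above $W$ it is the zero section, because the flow fixes every point there. Above $\{|\theta|\geq2\e+r\}$ it is the preimage of $L$, by \eqref{eq:speed}.

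\smallskip
\emph{Step 2: a transverse graph.}
There is a compactly supported function $g$ on $\wh Q$ such that
$$g=e^{2\theta}\text{ near }W\qquad\text{and}\qquad\gr(d_\beta g)\text{ is transverse to }L'.$$
This is the usual general position argument. Take any compactly supported $g_0$ equal to $e^{2\theta}$ near $W$. On $W$ the form $d_\beta g_0=e^{2\theta}d\theta$ has no zeros, so its graph misses $L'$ there. Far from $W$, the pair $(L',\gr(d_\beta g_0))$ is the lift of the transverse pair $(L,Q_0)$. So transversality fails only above a compact set $B\subset\wh Q\setminus W$. Choose finitely many functions $g_i$ with compact support in $\wh Q\setminus W$ whose forms $d_\beta g_i$ span the cotangent spaces on an open neighborhood $V$ of $B$, and put $g=g_0+\sum a_ig_i$. Transversality holds above $V$ for almost all $(a_i)$ by Sard's theorem, and it persists elsewhere for all small $(a_i)$ by compactness of the supports.

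Choose $R>2\e+r$ so that $g$ is supported in $\{|\theta|<R\}$. Let $C$ be the number of points of $L'\cap\gr(d_\beta g)$ above the compact set $A=\{|\theta|\leq R\}$. This number is finite, and no choice so far involves $N$.

\smallskip
\emph{Step 3: closing up.}
For $Nc>2(R+r)$ the region $\{|\theta|\leq R+r\}$ embeds in $Q_N$. Transfer $W$, $A$, $\chi$ and $g$ to $Q_N$ by this embedding, extending $\chi$ by $1$ and $g$ by $0$. Let $L_N\subset T^*_\beta Q_N$ be the image of the zero section under the time-$1$ map of $\chi H$. By \eqref{eq:speed}, the pair $(L_N,\gr(d_\beta g))$ coincides with $(L',\gr(d_\beta g))$ above a neighborhood of $A$, and with the lift of $(L,Q_0)$ above $Q_N\setminus A$. So $L_N$ meets $\gr(d_\beta g)$ transversely, in at most $Nk+C$ points, none of them above $W$.

\smallskip
\emph{Step 4: making the Lee form exact.}
Take a smooth function $\rho\geq0$ supported in $(-\e,\e)$ with $\int\rho=1$, and define on $Q_N$
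$$\beta_N=\big(1-Nc\,\rho(\theta)\big)\,d\theta .$$
This is the pullback of a $1$-form on $\R/Nc\Z$ with integral zero, so it is exact. It differs from $\beta$ only inside $W$. As $\chi H$ vanishes near $T^*Q_N|_W$, it has the same flow for $\beta_N$ as for $\beta$. Hence $L_N$ is also a Hamiltonian image of the zero section in $T^*_{\beta_N}Q_N$.

Outside $W$ we have $d_{\beta_N}g=d_\beta g$. On $W$, above which $L_N$ is the zero section, the form
$$d_{\beta_N}g=e^{2\theta}\big(1+Nc\,\rho(\theta)\big)\,d\theta$$
has no zeros. Therefore $L_N$ meets $\gr(d_{\beta_N}g)$ transversely, in the same points as in Step 3. Corollary \ref{cor:exact} gives $b(Q_N)\leq Nk+C$.
\end{proof}

\begin{remark}
The constant $C$ cannot be omitted. If $Q=\R/\Z$, $\beta=dq$ and $L=\gr(\beta)$, then $k=0$ while $b(Q_N)=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=\#(\phi(Q_0)\cap Q_0)$, and let $H$ generate an isotopy $\phi_t$ from the identity to $\phi$. Cutting $H$ off outside a neighborhood of the compact set $\bigcup_t\phi_t(Q_0)$ does not change $\phi(Q_0)$, so we may assume that $H$ has compact support.

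Choose closed $1$-forms $\alpha_i$ whose classes are a basis of $\Hom(\Gamma,\Z)\subset H^1(Q;\R)$, and write $[\beta]=\sum x_i[\alpha_i]$. For rational numbers $x_i'$ close to $x_i$, put
$$\beta'=\beta+\sum(x_i'-x_i)\,\alpha_i .$$
By \eqref{eq:ham}, the flow of $H$ in $T^*_{\beta'}Q$ depends smoothly on the $x'_i$. If they are close enough to the $x_i$, the time-$1$ image of $Q_0$ under this flow still meets $Q_0$ transversely, in $k$ points.

The periods of $\beta'$ lie in $c\Z$ for some $c>0$, so $\beta'=df$ for a map $f\colon Q\to\R/c\Z$, and Proposition \ref{prop:wall} applies to $\beta'$. The resulting cover $Q_N$ is defined by the homomorphism $c^{-1}[\beta']\bmod N$, which factors through the period group $\Gamma$ of the original form $\beta$. Combining Lemma \ref{lem:algebra} with the proposition, we obtain
$$N\cdot\rk H^\nov_*(Q,[\beta];\F)\ \leq\ b(Q_N)\ \leq\ Nk+C$$
for all large $N$ invertible in $\F$. Divide by $N$ and let $N\to\infty$.
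\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
By the conformal Weinstein neighborhood theorem \cite{OS}, there is a conformal symplectomorphism from an open neighborhood $U$ of $L$ onto a neighborhood of the zero section in $T^*_{\eta|_L}L$, taking $L$ to the zero section. Such a map preserves the class of Hamiltonian vector fields. Cut off the Hamiltonian so that it has compact support in $U$ and is unchanged near $\bigcup_t\phi_t(L)$. Then transfer it to $T^*_{\eta|_L}L$, extend it by zero, and apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
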